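\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\GAi}{\textbf{(GA)$_1$}}
\newcommand{\GAii}{\textbf{(GA)$_2$}}

\begin{document}

\title[Global Asymptotics for the CD-Kernel by Gluing]
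{Global Asymptotics for the Christoffel-Darboux Kernel by a Gluing Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalue correlations of a unitary ensemble are determined by its
Christoffel-Darboux kernel. For convex analytic potentials, Kriecherbauer,
Schubert, Sch\"uler and Venker described this kernel in the bulk, at the edges
and in the void, uniformly under perturbations of the potential. We give a short
proof of their theorem. The orthogonal polynomials are compared with explicit
models on four overlapping open sets, and a partition of unity shows that all
four errors are small. No jump contours, endpoint parametrices or singular
integral operators occur. The resulting bound is uniform on the whole domain of
the potential, even if it is unbounded. We also correct the statement for nearby
points on opposite sides of a discontinuity of the approximating function. Only
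basic complex analysis and standard formulae for Airy functions are assumed.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of large random matrices repel each other, and on small scales the
resulting statistics hardly depend on the law of the matrix. For unitary
ensembles this phenomenon can be studied through a single function of two
variables. Let $V$ be a real function on an interval $J$, and give the Hermitian
$N\times N$ matrices $X$ with spectrum in $J$ a density proportional to
$e^{-N\operatorname{tr}V(X)}$. The eigenvalues then form a determinantal point
process (see e.g.~\cite[Chapter 5]{Deift}) governed by the Christoffel-Darboux
kernel
\[
K_{N,V}(x,y)=e^{-\frac N2(V(x)+V(y))}\sum_{n=0}^{N-1}p_n^{(N,V)}(x)\,p_n^{(N,V)}(y),
\]
where the $p_n^{(N,V)}$ are the orthonormal polynomials for the weight $e^{-NV}$
on $J$.

Universality of the local limits of $K_{N,V}$ goes back to Pastur and Shcherbina
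\cite{PS}, Bleher and Its \cite{BI}, and Deift et al.~\cite{DKMVZ1,DKMVZ2}. The
last two papers apply the steepest descent method of Deift and Zhou \cite{DZ} to
the Riemann-Hilbert problem of Fokas, Its and Kitaev \cite{FIK}. Along the same
route, Kriecherbauer, Schubert, Sch\"uler and Venker \cite[Theorem 1.3]{KSSV}
obtained a formula that is global in $(x,y)$ and locally uniform in $V$. Their
results on the density of eigenvalues and on the sine and Airy limits are all
deduced from it, and it has been applied to deviations of the largest eigenvalue
\cite{EKS} and to repulsive particle systems \cite{KVe}.

Steepest descent remains the usual way to such precise estimates; see
\cite{Charlier,LMZ} for recent examples. Several of its steps have been modified
before. For analytic jump matrices, Aptekarev \cite{Apt} bounds the error by
Cauchy's formula in place of operator theory (see also \cite{Kui}), after the
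usual contours and parametrices have been constructed. McLaughlin and Miller
\cite{MM} treat non-analytic potentials by a hybrid
Riemann-Hilbert-$\bar\partial$ problem. Piorkowski \cite{Pio} replaces local
parametrices by a priori $L^p$ bounds for weights on $[-1,1]$, obtaining estimates
away from the contour within the theory of singular integral equations.

The purpose of this paper is a simpler proof of \cite[Theorem 1.3]{KSSV}. The
simplifications are the following.\smallskip\\
$\bullet$ Overlapping open sets replace contours. In \cite{KSSV} the error matrix
jumps across a self-intersecting contour. It is estimated through a singular
integral equation and the $L^2$ theory of the Cauchy operator, and the contour has
to be moved whenever $x$ is close to it. Here there are four holomorphic error
matrices that nearly agree on overlaps. Lemma \ref{lem_glue} bounds them in a few
lines, and Cauchy's estimate then bounds their derivatives.\\
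$\bullet$ One model serves the entire void, including the endpoints of $J$ and
infinity.\\
$\bullet$ A real normalization confines the work to the upper half-plane. The Airy
model is given by one formula, without sectors, and no Riemann-Hilbert problem has
to be posed or shown to be uniquely solvable.\\
$\bullet$ Convexity yields a universal lower bound for the equilibrium density.
All constants therefore depend on $V$ through two numbers only, and uniformity in
$V$ need not be tracked.\smallskip

The matrix that we estimate is that of \cite{FIK}, and our bulk and edge models
are those of \cite{DKMVZ1,DKMVZ2} in a different basis. In particular, the
triangular factor in \eqref{def_T0} is the one known from the opening of lenses.
The outer model is a global version of the endpoint parametrix of \cite{KSSV}, and
the identity \eqref{eq_Delta} comes from \cite{KV,Van}. The proof of Lemma
\ref{lem_glue} combines the textbook solution of Cousin's problem
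\cite[Section 1.4]{Hor} with an a priori estimate in the spirit of \cite{Apt}.

We adopt the assumptions of \cite{KSSV}. A function $V$ satisfies \GAi\ if
\begin{enumerate}
\item $V$ is real analytic on $J=[L_-,L_+]\cap\R$, where
$-\infty\le L_-<L_+\le\infty$;
\item $V'$ is strictly increasing;
\item $V(x)\to\infty$ as $|x|\to\infty$ in $J$;
\item there are numbers $a_V<b_V$ in $(L_-,L_+)$ with
\begin{equation}\label{MRS}
\int_{a_V}^{b_V}\frac{V'(t)\dd t}{\sqrt{(b_V-t)(t-a_V)}}=0,\qquad
\int_{a_V}^{b_V}\frac{t\,V'(t)\dd t}{\sqrt{(b_V-t)(t-a_V)}}=2\pi .
\end{equation}
\end{enumerate}
A function $Q$ satisfies \GAii\ if it satisfies \GAi, $J$ is compact, and $Q''>0$
on $J$. In this case let $D$ be a complex neighborhood of $J$ on which $Q$ is
bounded and analytic. We write $X_D$ for the space of bounded analytic functions
on $D$ that are real on $D\cap\R$, with the supremum norm.

\begin{definition}\label{def_notation}
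Let $V$ satisfy \GAi. Put $\lambda_V(x):=\frac{b_V-a_V}2x+\frac{b_V+a_V}2$,
$\hat J:=\lambda_V^{-1}(J)$ and $W:=V\circ\lambda_V$. Let $\nu$ be the probability
measure on $(-1,1)$ with density $1/(\pi\sqrt{1-t^2})$. For $x\in\hat J$ set
\begin{align*}
G(x)&:=\int\frac{W'(t)-W'(x)}{t-x}\dd\nu(t),&
\rho(x)&:=\frac1{2\pi}\sqrt{(1-x^2)_+}\;G(x),\\
\xi(x)&:=2\pi\int_x^1\rho(t)\dd t,&
\eta(x)&:=\sgn(x)\int_0^x\sqrt{(t^2-1)_+}\;G(t)\dd t,
\end{align*}
where $u_+=\max(u,0)$. Let $a(x):=(\frac{x-1}{x+1})^{1/4}$ for $|x|>1$ and
$\hat a(x):=(\frac{1-x}{1+x})^{1/4}$ for $|x|<1$. For $x$ near $\pm1$ set
\[
f_N(x):=\begin{cases}
\phantom{-}\big(\tfrac34N\eta(x)\big)^{2/3},&|x|\ge1,\\[2pt]
-\big(\tfrac34N|\xi(x)-\xi(\pm1)|\big)^{2/3},&|x|\le1,
\end{cases}
\qquad
d_N(x):=\Big(\frac{|x|+1}{|x|-1}\,f_N(x)\Big)^{1/4}.
\]
Both functions are analytic at $\pm1$, as shown in the Appendix. In the notation
of \cite{KSSV} they are $f_{N,V}$ and $N^{1/6}(\gamma_V^\pm)^{1/4}d_V$. Finally,
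\begin{align*}
k^{(0)}&:=\frac1{\sqrt\pi}\mat{\hat a\cos(\frac N2\xi+\frac\pi4)\\[2pt]
\hat a^{-1}\cos(\frac N2\xi-\frac\pi4)},&
k^{(\infty)}&:=\frac{\sgn(x)^N}{\sqrt{4\pi}}\,e^{-\frac N2\eta}\mat{a\\a^{-1}},\\[3pt]
k^{(1)}&:=\mat{-\Ai'(f_N)/d_N\\ \Ai(f_N)\,d_N},&
k^{(-1)}&:=(-1)^N\mat{\Ai(f_N)\,d_N\\-\Ai'(f_N)/d_N}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm_main}
\begin{enumerate}[(a)]
\item Let $V$ satisfy \GAi. There is a $\delta_0>0$ with the following property.
For $\delta\in(0,\delta_0]$ divide $\hat J$ into five intervals, and put
$k:=k^{(0)}$ on $(-1+\delta,1-\delta)$, $k:=k^{(\pm1)}$ on
$[\pm1-\delta,\pm1+\delta]$, and $k:=k^{(\infty)}$ on the remaining two. Then
\begin{equation}\label{eq_main}
\frac{b_V-a_V}2K_{N,V}(\lambda_V(x),\lambda_V(y))
=\frac{k_1(x)k_2(y)-k_2(x)k_1(y)}{x-y}+k(y)^T\Delta\,k(x)
\end{equation}
with a real $2\times2$ matrix $\Delta=\Delta(x,y)$ that satisfies, as
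$N\to\infty$,
\[
\Delta=\begin{cases}
\O(N^{-1})&\text{if $x$ and $y$ lie in the same interval},\\
\O(N^{-1}|x-y|^{-1})&\text{otherwise}.
\end{cases}
\]
Thus $\Delta=\O(N^{-1})$ unless $x$ and $y$ lie in adjacent intervals and
$|x-y|<\delta$. For those pairs, \eqref{eq_main} holds with $\Delta=\O(N^{-1})$ if
the formula $k^{(\pm1)}$ of the nearby edge is used at both points. All bounds are
uniform for $x,y\in\hat J$ and for $\delta$ in compact subsets of $(0,\delta_0]$.
\item Let $Q$ satisfy \GAii. Then $Q$ has a neighborhood $\mathcal U$ in $X_D$
such that $V|_J$ satisfies \GAi\ for every $V\in\mathcal U$, and such that
$\delta_0$ and the bounds in (a) are uniform in $V\in\mathcal U$.
\end{enumerate}
\end{theorem}

For $x=y$ the quotient in \eqref{eq_main} is understood as $k_1'k_2-k_1k_2'$.

\begin{remark}
\begin{enumerate}[(a)]
\item In \cite{KSSV} the bound $\Delta=\O(N^{-1})$ is stated with no provision for
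close pairs in adjacent intervals. Some provision is necessary, because $k$ is
discontinuous. Indeed, fix $N$, let $x=1+\delta$ and $\zeta=f_N(x)$, and let
$y\searrow x$. The numerator in \eqref{eq_main} tends to a non-zero multiple of
$\Ai'(\zeta)+\sqrt\zeta\Ai(\zeta)$. This number does not vanish, since
$\Ai'(\zeta)^2-\zeta\Ai(\zeta)^2=\int_\zeta^\infty\Ai^2>0$. As the kernel and $k$
stay bounded, $\Delta$ must grow like $|x-y|^{-1}$. The consequences drawn in
\cite{KSSV} involve only pairs from the same interval and are not affected.
\item Uniformity is claimed in \cite{KSSV} for bounded sets of $x,y$. Unbounded
sets are studied in \cite{EKS} under further conditions on $V$. We need neither
restriction, and we use analyticity only near $[a_V,b_V]$.
\end{enumerate}
\end{remark}

Section \ref{sec2} provides the facts about $\rho$ that we need. In Section
\ref{sec3} the orthogonal polynomials are compared with the four models, and
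Section \ref{sec4} deduces Theorem \ref{thm_main}. The computation with Airy
functions is placed in the Appendix.

\section{The equilibrium measure and its phase function}\label{sec2}

The function $\rho$ is the density of the equilibrium measure for $W$, but no
potential theory will be used. We work directly from \eqref{MRS}, which says that
\begin{equation}\label{MRS_W}
\int W'(t)\dd\nu(t)=0,\qquad\int t\,W'(t)\dd\nu(t)=2 .
\end{equation}
Write $\Omega_\kappa:=\{z\in\C:\dist(z,[-1,1])<\kappa\}$. By \GAi\ there are
$\kappa\in(0,1]$ and $B\ge1$ such that
\begin{equation}\label{kappa_B}
[-1-\kappa,1+\kappa]\subset\hat J,\qquad
W\text{ is analytic with }|W''|\le B\text{ on }\Omega_\kappa .
\end{equation}
Our estimates will depend on $V$ only through $\kappa$ and $B$. We put
\[
\tau:=\frac{\kappa}{6B},\qquad\Omega:=\Omega_\tau ,
\]
and denote the open upper half-plane by $\C_+$.

\begin{lemma}\label{lem_G}
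We have $G(x)\ge2/(1+|x|)$ on $\hat J$. Moreover, $G$ is analytic with $|G|\le B$
on $\Omega_\kappa$, and $|G|\ge\frac23$ and $|\arg G|\le\frac\pi8$ on $\Omega$.
\end{lemma}

\begin{proof}
Difference quotients of $W'$ are non-negative and $\int t\dd\nu=0$. Hence
\eqref{MRS_W} gives
\[
2=\int t(t-x)\,\frac{W'(t)-W'(x)}{t-x}\dd\nu(t)\le(1+|x|)\,G(x).
\]
The second claim follows from $G(z)=\int\!\int_0^1W''(z+u(t-z))\dd u\dd\nu(t)$.
Cauchy's estimate now gives $|G'|\le2B/\kappa$ on $\Omega$. So every value of $G$
on $\Omega$ is within $\frac13$ of a value on $[-1,1]$, where $G\ge1$. Finally,
$\arcsin\frac13<\frac\pi8$.
\end{proof}

Let $q(z)$ be the branch of $\sqrt{z^2-1}$ on $\C\setminus[-1,1]$ with $q(z)\sim z$
at infinity. Throughout, values on a cut are limits from $\C_+$.

\begin{lemma}\label{lem_g}
There is a function $g$, analytic on $\C_+$ and continuous on its closure, with
the following properties.
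\begin{enumerate}[(a)]
\item The function $e^g$ extends analytically and without zeros to
$\C\setminus[-1,1]$. It is real on $\R\setminus[-1,1]$, and $e^{g(z)}/z\to e^\ell$
as $z\to\infty$ for some $\ell\in\R$.
\item On $\hat J\cup(\Omega\cap\C_+)$ the phase $\varphi:=\frac12W-g$ is given by
$\varphi(z)=\frac12\int_1^zq(t)G(t)\dd t$. We have
$\varphi=\frac12(\eta-i\xi)$ on $\hat J$, and $\xi(-1)=2\pi$.
\item $\Re\varphi(x+iy)\le-y^2/16$ for $|x|\le1$ and $0\le y<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the classical expression (cf.~\cite[Section 6.7]{Deift})
\[
s(z):=\frac{q(z)}2\int\frac{W'(t)}{z-t}\dd\nu(t),\qquad z\in\C\setminus[-1,1].
\]
By \eqref{MRS_W}, $s(z)=z^{-1}+\O(z^{-2})$ at infinity. Since
$\int(z-t)^{-1}\dd\nu(t)=1/q(z)$, the definition of $G$ reads $qG=W'-2s$. In
particular $s$ extends continuously from $\C_+$ to $\R$. Set
$g(z):=\frac12W(1)+\int_1^zs$. This gives the integral formula in (b), and the
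values $q=i\sqrt{1-x^2}$ on $[-1,1]$ and $q=\sgn(x)\sqrt{x^2-1}$ elsewhere give
$\varphi=\frac12(\eta-i\xi)$.

At infinity, $g(z)=\log z+\ell+\O(z^{-1})$ for some constant $\ell$. As $s$ is real
on $\R\setminus[-1,1]$, $\Im g$ is constant on each of the two half-lines. On
$[1,\infty)$ it vanishes, so $\ell$ is real. On $(-\infty,-1]$ it therefore equals
$\pi$, which means $\xi(-1)=2\pi$. Now (a) follows by Schwarz reflection.

For $z=x+iy$ as in (c) we have $\partial_y\varphi=-\frac12\sqrt{1-z^2}\,G(z)$ and
$\Re(1-z^2)\ge y^2$. The square root thus has modulus at least $y$ and argument in
$[-\frac\pi4,\frac\pi4]$. By Lemma \ref{lem_G},
$\partial_y\Re\varphi\le-\frac y3\cos\frac{3\pi}8\le-\frac y8$. Integrating from
$\Re\varphi(x)=0$ proves (c).
\end{proof}

The next lemma is all that part (b) of Theorem \ref{thm_main} requires.

\begin{lemma}\label{lem_Q}
The numbers $a_V,b_V$ in \GAi\ are unique. If $Q$ satisfies \GAii, then all $V$ in
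a neighborhood of $Q$ in $X_D$ satisfy \GAi, and \eqref{kappa_B} holds for them
with common $\kappa$ and $B$.
\end{lemma}

\begin{proof}
Consider the functional of Mhaskar and Saff \cite{MS},
\[
E_V(u,v):=\int V(u+vt)\dd\nu(t)-2\log v,\qquad L_-<u-v<u+v<L_+ .
\]
Conditions \eqref{MRS} say that $(\frac{b_V+a_V}2,\frac{b_V-a_V}2)$ is a critical
point. If $V'$ is strictly increasing, $E_V$ is strictly convex, so a critical
point is unique and is a strict minimum.

Let $V$ be close to $Q$ in $X_D$. Then $V''>0$ on $J$ by Cauchy's estimate. Take
any small disc centered at the minimizer of $E_Q$. Since
$|E_V-E_Q|\le\|V-Q\|_\infty$, for $V$ close enough to $Q$ the function $E_V$ is
smaller at the center than anywhere on the boundary, and so has a critical point
in the disc. Hence \GAi\ holds, and $(a_V,b_V)\to(a_Q,b_Q)$ as $V\to Q$. For small
$\kappa$ and all $V$ near $Q$, the map $\lambda_V$ therefore sends
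$[-1-\kappa,1+\kappa]$ into $J$ and $\Omega_\kappa$ into a fixed compact subset of
$D$. Cauchy's estimate supplies $B$.
\end{proof}

\section{The gluing problem for the Christoffel-Darboux kernel}\label{sec3}

Fix $r\in(0,\tau/6]$. From now on the constant $c>0$, the constants in error terms
as $N\to\infty$, and the size of $N$ from which these hold depend only on $\kappa$,
$B$ and $r$. We write $\sigma_3=\operatorname{diag}(1,-1)$, $(u,v)$ for the matrix
with columns $u$ and $v$, and $\|\cdot\|$ for the operator norm.

Extend $a$ to $\C\setminus[-1,1]$ by the principal root, and define
\[
M:=(m_1,m_2),\qquad m_1:=\frac1{2\sqrt\pi}\mat{a\\a^{-1}},\qquad
m_2:=\sqrt\pi\mat{-a\\a^{-1}}.
\]
Then $\det M=1$, and $M$ is analytic at infinity and real on $\R\setminus[-1,1]$.
Let $p_n(x)=\gamma_nx^n+\dots$, $\gamma_n>0$, be the orthonormal polynomials for
$e^{-NW}$ on $\hat J$. We introduce the real vectors
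\[
P:=M(\infty)\mat{e^{N\ell}\gamma_N^{-1}\,p_N\\ e^{-N\ell}\gamma_{N-1}\,p_{N-1}},
\qquad\psi:=e^{-\frac N2W}P .
\]
The Christoffel-Darboux formula \cite[Theorem 3.2.2]{Szego} takes the form
\begin{equation}\label{CD}
\det(P(x),P(y))=(x-y)\sum_{n<N}p_n(x)p_n(y).
\end{equation}
Since $p_n=\sqrt{(b_V-a_V)/2}\;p_n^{(N,V)}\circ\lambda_V$, it follows that
\begin{equation}\label{K_psi}
\frac{b_V-a_V}2K_{N,V}(\lambda_V(x),\lambda_V(y))=\frac{\det(\psi(x),\psi(y))}{x-y}.
\end{equation}
Following \cite{FIK}, we complete $P$ to a matrix by its Cauchy transform:
\[
\tilde P(z):=\int_{\hat J}\frac{P(t)e^{-NW(t)}}{z-t}\dd t,\qquad
T:=\big(e^{-Ng}P,\;e^{Ng}\tilde P\big)\quad\text{on }\C_+ .
\]

\begin{definition}
Let $U\subset\Omega$ be open and symmetric about $\R$. A $2\times2$ matrix function
$A$ is \emph{admissible on $U$} if it is analytic on $U\cap\C_+$, continuous up to
$U\cap\R$, has determinant $1$, and if the columns of
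$Ae^{-N\varphi\sigma_3}=(u,v)$ satisfy
\[
u=-\pi^{-1}\Im v\qquad\text{on }U\cap\R .
\]
We call the real vector $u$ the \emph{wave} of $A$.
\end{definition}

\begin{lemma}\label{lem_T}
\begin{enumerate}[(a)]
\item We have $\det T=1$ and $T(iy)\to M(\infty)$ as $y\to+\infty$. The matrix $T$
is admissible on $\Omega$ with wave $\psi$.
\item If $A$ is admissible on $U$ with wave $u$, then $R:=TA^{-1}$ extends
analytically to $U$. On $U\cap\R$ it is real and $\psi=Ru$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{CD}, $\det T(z)=\sum_{n<N}p_n(z)\int p_ne^{-NW}=1$. Expanding
$(z-t)^{-1}$ in a finite geometric series and using orthogonality, we get
\[
z^N\tilde P(z)=M(\infty)\mat{0\\e^{-N\ell}}
+\int_{\hat J}\frac{t^NP(t)e^{-NW(t)}}{z-t}\dd t .
\]
The integral tends to $0$ along the imaginary axis, so the limit of $T$ follows
from Lemma \ref{lem_g} (a). Finally, $Te^{-N\varphi\sigma_3}=(\psi,e^{NW/2}\tilde P)$.
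By the Sokhotski-Plemelj formula, $\tilde P$ is continuous up to the interior of
$\hat J$, where $\Im\tilde P=-\pi Pe^{-NW}$.

(b) If $u=-\pi^{-1}\Im v$, then
$(u,v)\left(\begin{smallmatrix}1&i\pi\\0&1\end{smallmatrix}\right)=(u,\Re v)$. On
$U\cap\R$ the same invertible right factor thus makes both $T$ and $A$ real. Hence
$R$ is real there and extends by Schwarz reflection. The first column of
$Te^{-N\varphi\sigma_3}=RAe^{-N\varphi\sigma_3}$ is $\psi=Ru$.
\end{proof}

We cover the Riemann sphere by the four open sets
\begin{gather*}
U_0:=\{|\Re z|<1-r,\ |\Im z|<\tau\},\qquad U_{\pm1}:=\{|z\mp1|<\tau\},\\
U_\infty:=\{\dist(z,[-1,1])>r\}\cup\{\infty\}.
\end{gather*}
A point of $\C_+$ that belongs to two of them lies in
\[
\Omega^*:=\{z\in\Omega\cap\C_+:\ |z-1|>r,\ |z+1|>r\}.
\]
To each $U_j$ we attach a model $T_j$. In the bulk we take
\begin{equation}\label{def_T0}
T_0:=M\mat{1&0\\\frac i{2\pi}e^{2N\varphi}&1}.
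\end{equation}
With $u:=e^{-N\varphi}m_1$ and $v:=e^{N\varphi}m_2$ we have
$T_0e^{-N\varphi\sigma_3}=(u+\frac i{2\pi}v,\,v)$. On $(-1,1)$ we have
$a=e^{i\pi/4}\hat a$ and $\varphi=-\frac i2\xi$, whence $\frac i{2\pi}v=\bar u$.
Therefore $T_0$ is admissible on $U_0$ with wave $2\Re u=k^{(0)}$.

In the void we take
\[
T_\infty:=M\mat{1&\beta\\0&1},\qquad
\beta(z):=\int_S\frac{e^{-N\eta(t)}}{z-t}\dd t,\qquad
S:=\{t\in\hat J:|t|\ge1+\tfrac r2\}.
\]
The integral converges, because the lower bound in Lemma \ref{lem_G} implies
\begin{equation}\label{eta_low}
\eta(t)\ge c|t|\qquad\text{for }t\in S .
\end{equation}
The edge models $T_{\pm1}$ are written down in the Appendix. By Lemma
\ref{lem_Airy} they are admissible on $U_{\pm1}$ with waves $k^{(\pm1)}$. For
$j\in\{-1,0,1,\infty\}$ we set
\[
R_j:=T\,T_j^{-1}\qquad\text{on }U_j\cap\C_+ .
\]

\begin{lemma}\label{lem_R}
Each $R_j$ extends analytically to $U_j$, with $\det R_j=1$ and
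$R_j(\bar z)=\overline{R_j(z)}$. Moreover, $R_\infty(\infty)=I$, and
\begin{equation}\label{psi_Rk}
\psi=R_j\,k^{(j)}\qquad\text{on }U_j\cap\hat J .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ne\infty$ this is Lemma \ref{lem_T}. Let $j=\infty$, and keep $N$ fixed. The
columns of $R_\infty M$ are $e^{-Ng}P$ and $e^{Ng}(\tilde P-\beta F)$, where
$F:=e^{-2Ng}P$. On $S$ we have $e^{-2N\varphi}=e^{-N\eta}$, that is,
$Pe^{-NW}=Fe^{-N\eta}$. Hence
\[
\tilde P(z)-\beta(z)F(z)=\int_{\hat J\setminus S}\frac{P(t)e^{-NW(t)}}{z-t}\dd t
-\int_S\frac{F(z)-F(t)}{z-t}\,e^{-N\eta(t)}\dd t .
\]
The function $F$ is analytic off $[-1,1]$, and $F$ and $F'$ are bounded outside
every neighborhood of this interval. So the difference quotient is analytic in $z$
and bounded for $z\in U_\infty\cap\C$, $t\in S$. Consequently $R_\infty$ extends
analytically to $U_\infty\cap\C$, is real on the real axis, and grows at most like
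$|z|^N$. It cannot have a pole at infinity, since $R_\infty(iy)\to I$ by Lemma
\ref{lem_T} (a). Lastly, the first column gives
$\psi=e^{-N\varphi}R_\infty m_1=R_\infty k^{(\infty)}$ on $U_\infty\cap\hat J$.
\end{proof}

Next we check that the models agree to order $N^{-1}$. On $\Omega^*$ put
\[
T_*:=T_0\quad\text{if }|\Re z|<1,\qquad\qquad T_*:=M\quad\text{if }|\Re z|\ge1 .
\]
By Lemma \ref{lem_g} (c), $T_*=\O(1)$.

\begin{lemma}\label{lem_match}
For each $j$ we have $T_j=T_*+\O(N^{-1})$ on $U_j\cap\Omega^*$.
\end{lemma}

\begin{proof}
This is trivial for $j=0$, and for $j=\pm1$ it is part of Lemma \ref{lem_Airy}. Let
$z\in U_\infty\cap\Omega^*$. If $|\Re z|<1$, then $\Im z>r$ and
$e^{2N\varphi(z)}=\O(e^{-cN})$ by Lemma \ref{lem_g} (c). So in all cases
$T_*(z)=M(z)+\O(e^{-cN})$, and it remains to bound $\beta(z)$.

We treat the positive part of $S$; the negative part is alike. The points
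$t>1+\kappa$ have $|z-t|\ge\kappa/2$ and contribute $\O(e^{-cN})$ by
\eqref{eta_low}. On $L:=[1+\frac r2,1+\kappa]$ the function $h:=e^{-N\eta}$ and its
derivative are $\O(Ne^{-cN})$. Let $x$ be the point of $L$ nearest to $z$. Then
$|t-x|\le|t-z|$ on $L$, and
\[
\int_L\frac{h(t)}{z-t}\dd t=\int_L\frac{h(t)-h(x)}{z-t}\dd t
+h(x)\log\frac{z-1-\frac r2}{z-1-\kappa}=\O(Ne^{-cN}).
\]
Here the logarithm is bounded because $z$ has distance at least $r/2$ from both
ends of $L$.
\end{proof}

Analytic functions that agree on the overlaps of a cover of the sphere are constant
by Liouville's theorem. The following stable form of this fact replaces the theory
of singular integral equations.

\begin{lemma}\label{lem_glue}
There are $\e_0,C>0$, depending only on the cover $(U_j)$, with the following
property. Let $R_j:U_j\to\C^{2\times2}$ be any analytic functions with
$R_\infty(\infty)=I$, and suppose that for some $\e\le\e_0$ and all $i,j$,
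\[
\|R_i-R_j\|\le\e\|R_j\|\qquad\text{on }U_i\cap U_j .
\]
Then $\|R_j-I\|\le C\e$ on $U_j$ for each $j$.
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be a smooth partition of unity on the sphere subordinate to $(U_i)$.
The function $H:=\sum_i\chi_iR_i$ is smooth on the sphere, so $\mu:=\sup\|H\|$ is
finite. Near infinity $H=R_\infty$. On $U_j$,
\[
H-R_j=\sum_i\chi_i\,(R_i-R_j),\qquad
\bar\partial H=\sum_i\bar\partial\chi_i\,(R_i-R_j).
\]
For $\e\le\frac12$ the first identity gives $\|R_j\|\le2\mu$ and
$\|H-R_j\|\le2\e\mu$. By the second, $\|\bar\partial H\|\le C_1\e\mu$, and
$\bar\partial H$ vanishes outside the bounded set $\Omega$. The Cauchy-Pompeiu
formula
\[
H(z)=I+\frac1\pi\int_\Omega\frac{\bar\partial H(w)}{z-w}\dd^2w
\]
now yields $\|H-I\|\le C_2\e\mu$. Thus $\mu\le1+C_2\e\mu$, and so $\mu\le2$ if
$C_2\e\le\frac12$. It follows that $\|R_j-I\|\le(4+2C_2)\e$.
\end{proof}

\begin{theorem}\label{thm_R}
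For each $j$ we have $R_j=I+\O(N^{-1})$ uniformly on $U_j$.
\end{theorem}

\begin{proof}
Let $i\ne j$. On $U_i\cap U_j\cap\C_+$ we have
$R_i-R_j=R_j\,(T_j-T_i)\,T_i^{-1}$. By Lemma \ref{lem_match},
$T_j-T_i=\O(N^{-1})$ and $T_i=\O(1)$. Since $\det T_i=1$, also $T_i^{-1}=\O(1)$.
Hence $\|R_i-R_j\|\le\O(N^{-1})\|R_j\|$. This inequality extends to $U_i\cap U_j$ by
reflection and continuity, and Lemma \ref{lem_glue} applies.
\end{proof}

\section{Proof of the Main Result}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $\delta_0:=\tau/3$. Let $\delta$ range over $[\delta_1,\delta_0]$ with
$\delta_1>0$, and use Section \ref{sec3} with $r:=\delta_1/2$. Consider the subsets
of $\hat J$
\[
J_0:=\{|x|\le1-\delta\},\qquad J_{\pm1}:=\{|x\mp1|\le2\delta\},\qquad
J_\infty:=\{|x|\ge1+\delta\}.
\]
The open disc of radius $r$ around any point of $J_j$ lies in $U_j$. Theorem
\ref{thm_R} and Cauchy's estimate therefore give $R_j'=\O(N^{-1})$ on $J_j$.

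Let $x\in J_i$ and $y\in J_j$ be distinct. By \eqref{psi_Rk} and $\det R_j(y)=1$,
\[
\det(\psi(x),\psi(y))=\det\big(R_j(y)^{-1}R_i(x)\,k^{(i)}(x),\;k^{(j)}(y)\big).
\]
In view of \eqref{K_psi}, this is \eqref{eq_main} with $k(x)=k^{(i)}(x)$,
$k(y)=k^{(j)}(y)$ and the real matrix
\begin{equation}\label{eq_Delta}
\Delta=\mat{0&-1\\1&0}R_j(y)^{-1}\,\frac{R_i(x)-R_j(y)}{x-y}.
\end{equation}
Theorem \ref{thm_R} shows that $\Delta=\O(N^{-1}|x-y|^{-1})$. If $i=j$ and $x,y$
lie in the same component of $J_j$, the bound on $R_j'$ gives $\Delta=\O(N^{-1})$,
also in the limit $y\to x$. This covers pairs from the same one of the five
intervals. It also covers pairs from adjacent intervals with $|x-y|<\delta$, since
such points lie both in $J_1$ or both in $J_{-1}$. Part (a) is proved.

The number $\delta_0$ depends only on $\kappa$ and $B$, and the error bounds depend
only on $\kappa$, $B$ and $\delta_1$. Hence (b) follows from Lemma \ref{lem_Q}.
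\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}
\section{Appendix: The models near $\pm1$}

We use the following facts \cite[10.4.9, 10.4.10, 10.4.59, 10.4.61]{AS}. The entire
functions $\Ai$ and $\Bi$ are real on $\R$ and satisfy
\begin{equation}\label{Airy_id}
\Ai\Bi'-\Ai'\Bi=\frac1\pi,\qquad
\Ai(\zeta)\pm i\Bi(\zeta)=2e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}\zeta).
\end{equation}
As $\zeta\to\infty$ in a closed subsector of $|\arg\zeta|<\pi$, with
$\theta=\frac23\zeta^{3/2}$,
\begin{equation}\label{Airy_asy}
\Ai(\zeta)=\frac{\zeta^{-1/4}e^{-\theta}}{2\sqrt\pi}\big(1+\O(\theta^{-1})\big),\qquad
\Ai'(\zeta)=-\frac{\zeta^{1/4}e^{-\theta}}{2\sqrt\pi}\big(1+\O(\theta^{-1})\big).
\end{equation}

\begin{lemma}\label{lem_Airy}
The functions $f_N$ and $d_N$ extend analytically to $U_{\pm1}$. There are matrices
$T_{\pm1}$, admissible on $U_{\pm1}$ with waves $k^{(\pm1)}$, such that
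$T_{\pm1}=T_*+\O(N^{-1})$ on $U_{\pm1}\cap\Omega^*$.
\end{lemma}

\begin{proof}
\emph{The edge variable.} For $z\in U_1$ put $z_t:=1+t(z-1)$ and
\[
\omega(z):=\frac34\int_0^1\sqrt t\,\sqrt{z_t+1}\;G(z_t)\dd t .
\]
Then $\omega$ is analytic on $U_1$ and positive on $U_1\cap\R$, and Lemma
\ref{lem_g} (b) gives $\varphi=\frac23(z-1)^{3/2}\omega$ for $\Im z\ge0$. Since
$\tau\le\frac16$, the root $\sqrt{z_t+1}$ has modulus at least $1$ and argument in
$[-\frac\pi{16},\frac\pi{16}]$. Lemma \ref{lem_G} thus yields
$|\arg\omega|\le\frac{3\pi}{16}$ and $|\omega|\ge\frac14$. The analytic extensions
of the functions in Definition \ref{def_notation} are
\[
f_N=(N\omega)^{2/3}(z-1),\qquad d_N=(N\omega)^{1/6}(z+1)^{1/4}.
\]
On $U_1\cap\C_+$ we take $\arg f_N:=\arg(z-1)+\frac23\arg\omega$. Then
\begin{equation}\label{f_rel}
\tfrac23f_N^{3/2}=N\varphi,\qquad f_N^{1/4}=a\,d_N,\qquad
|\arg f_N-\arg(z-1)|\le\tfrac\pi8 .
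\end{equation}

\emph{The model at $1$.} By \eqref{Airy_id}, the functions
\begin{align*}
w_1(\zeta)&:=\pi(\Bi-i\Ai)(\zeta)=2\pi e^{-\pi i/6}\Ai(e^{-2\pi i/3}\zeta),\\
w_2(\zeta)&:=\tfrac12(\Ai-i\Bi)(\zeta)=e^{-\pi i/3}\Ai(e^{-4\pi i/3}\zeta)
\end{align*}
satisfy $\Ai=w_2+\frac i{2\pi}w_1$. Define
\[
T_1:=\big([\Ai],[w_1]\big)\,e^{N\varphi\sigma_3},\qquad\text{where}\quad
[w]:=\mat{-w'(f_N)/d_N\\w(f_N)\,d_N}.
\]
The Wronskian in \eqref{Airy_id} gives $\det T_1=1$. On the real axis $f_N$ and
$d_N$ are real, so $\Im[w_1]=-\pi[\Ai]$. Hence $T_1$ is admissible with wave
$[\Ai]=k^{(1)}$.

On $U_1\cap\Omega^*$ we have $|N\varphi|\ge cN$ and $a^{\pm1}=\O(1)$. Inserting
\eqref{f_rel} into \eqref{Airy_asy}, we find
\begin{align*}
e^{-N\varphi}[w_1]&=m_2+\O(N^{-1}),\\
e^{N\varphi}[\Ai]&=m_1+\O(N^{-1})\qquad\text{if }\Re z\ge1,\\
e^{N\varphi}[w_2]&=m_1+\O(N^{-1})\qquad\text{if }\Re z<1 .
\end{align*}
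In these three lines \eqref{Airy_asy} is used at the arguments
$\arg f_N-\frac{2\pi}3$, $\arg f_N$ and $\arg f_N-\frac{4\pi}3$, respectively. By
\eqref{f_rel} each has modulus at most $\frac{23\pi}{24}$ in the stated region. The
first two lines prove $T_1=T_*+\O(N^{-1})$ for $\Re z\ge1$. For $\Re z<1$ we have
$|e^{2N\varphi}|\le1$, and the first and third lines give
\[
e^{N\varphi}[\Ai]=e^{N\varphi}[w_2]+\tfrac i{2\pi}e^{N\varphi}[w_1]
=m_1+\tfrac i{2\pi}e^{2N\varphi}m_2+\O(N^{-1}).
\]
Up to the error term this is the first column of $T_0$, as required.

\emph{The model at $-1$.} The potential $\check W(x):=W(-x)$ satisfies the same
hypotheses with the same $\kappa$ and $B$. We mark its objects by a check. For real
$x$ we have $\check\eta(-x)=\eta(x)$ and $\check\xi(-x)=2\pi-\xi(x)$. Hence
$f_N(x)=\check f_N(-x)$ and $d_N(x)=\check d_N(-x)$ near $-1$, and
$\overline{\check\varphi(-\bar z)}=\varphi(z)+i\pi$. For a matrix function $A$ put
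\[
A^\sharp(z):=\mat{0&1\\1&0}\overline{A(-\bar z)}\;\sigma_3,
\]
and let $T_{-1}:=\check T_1^\sharp$. Then
$T_{-1}e^{-N\varphi\sigma_3}=(-1)^N(\check T_1e^{-N\check\varphi\sigma_3})^\sharp$.
The operation $\sharp$ preserves the condition $\det=1$ and the relation
$u=-\pi^{-1}\Im v$ between the columns, and it interchanges the two entries of
$u$. So $T_{-1}$ is admissible with wave $k^{(-1)}$. Finally,
$\overline{a(-\bar z)}=1/a(z)$ gives $M^\sharp=M$ and $\check T_0^\sharp=T_0$. Thus
$\check T_*^\sharp=T_*$, and the estimate for $\check T_1$ turns into the one for
$T_{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical
Functions}, National Bureau of Standards, 1964.

\bibitem{Apt} A.~I.~Aptekarev, Sharp constants for rational approximations of
analytic functions, \emph{Sb. Math.} 193 (2002), 1--72.

\bibitem{BI} P.~Bleher and A.~Its, Semiclassical asymptotics of orthogonal
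polynomials, Riemann-Hilbert problem, and universality in the matrix model,
\emph{Ann. of Math.} 150 (1999), 185--266.

\bibitem{Charlier} C.~Charlier, Largest gaps between bulk eigenvalues of
unitary-invariant random Hermitian matrices, arXiv:2602.07524.

\bibitem{Deift} P.~Deift, \emph{Orthogonal Polynomials and Random Matrices: A
Riemann-Hilbert Approach}, Courant Lecture Notes 3, 1999.

\bibitem{DKMVZ1} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides and
X.~Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential
weights, \emph{Comm. Pure Appl. Math.} 52 (1999), 1491--1552.

\bibitem{DKMVZ2} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides and
X.~Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying
exponential weights and applications to universality questions in random matrix
theory, \emph{Comm. Pure Appl. Math.} 52 (1999), 1335--1425.

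\bibitem{DZ} P.~Deift and X.~Zhou, A steepest descent method for oscillatory
Riemann-Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.}
137 (1993), 295--368.

\bibitem{EKS} P.~Eichelsbacher, T.~Kriecherbauer and K.~Sch\"uler, Precise
deviations results for the maxima of some determinantal point processes: the upper
tail, \emph{SIGMA} 12 (2016), 093; arXiv:1603.04328.

\bibitem{FIK} A.~S.~Fokas, A.~R.~Its and A.~V.~Kitaev, The isomonodromy approach to
matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.

\bibitem{Hor} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KSSV} T.~Kriecherbauer, K.~Schubert, K.~Sch\"uler and M.~Venker, Global
asymptotics for the Christoffel-Darboux kernel of random matrix theory,
\emph{Markov Process. Related Fields} 21 (2015), 639--694; arXiv:1401.6772.

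\bibitem{KVe} T.~Kriecherbauer and M.~Venker, Edge statistics for a class of
repulsive particle systems, arXiv:1501.07501.

\bibitem{Kui} A.~B.~J.~Kuijlaars, Riemann-Hilbert analysis for orthogonal
polynomials, in \emph{Orthogonal Polynomials and Special Functions}, Lecture Notes
in Math. 1817, Springer, 2003, 167--210.

\bibitem{KV} A.~B.~J.~Kuijlaars and M.~Vanlessen, Universality for eigenvalue
correlations from the modified Jacobi unitary ensemble, \emph{Int. Math. Res.
Not.} 2002, 1575--1600.

\bibitem{LMZ} J.~Liu, Q.~Mao and L.~Zhang, Edgeworth expansions of extreme
eigenvalue distributions for random unitary ensembles, arXiv:2609.39169.

\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\bar\partial$ steepest
descent method for orthogonal polynomials on the real line with varying weights,
\emph{Int. Math. Res. Not.} 2008, rnn075; arXiv:0805.1980.

\bibitem{MS} H.~N.~Mhaskar and E.~B.~Saff, Where does the sup norm of a weighted
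polynomial live?, \emph{Constr. Approx.} 1 (1985), 71--91.

\bibitem{PS} L.~Pastur and M.~Shcherbina, Universality of the local eigenvalue
statistics for a class of unitary invariant random matrix ensembles, \emph{J.
Stat. Phys.} 86 (1997), 109--147.

\bibitem{Pio} M.~Piorkowski, Riemann-Hilbert theory without local parametrix
problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{Van} M.~Vanlessen, Strong asymptotics of Laguerre-type orthogonal
polynomials and applications in random matrix theory, \emph{Constr. Approx.} 25
(2007), 125--175.

\end{thebibliography}

\end{document}
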